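\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathbf i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\sL}{\mathsf L}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sff}{\mathsf f}
\newcommand{\st}{\mathsf t}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\smallskip\noindent\underline{$\vartriangleright$ \textsf{#1}}\ }

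\begin{document}

\title[Optimal measure of stability for the Schr\"odinger--Poisson equation]{Optimal measure of stability for small solutions to the Schr\"odinger--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger--Poisson equation on the circle, without external parameters, in Gevrey and analytic classes. Bernier, Camps, Gr\'ebert and Wang proved that, outside a set of data of relative measure $\eps^{1/6}$, solutions of size $\eps$ do not double before the time $\exp(c|\log\eps|^2/\log|\log\eps|)$. We find the true size of the exceptional set. For every $\eta>0$ its relative measure lies between $\eps^{2+\eta}$ and $\eps^{2-\eta}$, for all times between $\eps^{-4-\eta}$ and $\exp(\eps^{-b})$, with $b=b(\eta)>0$. We also obtain the optimal exponent for each tolerance on the drift of the actions. The proof shows that most data lying inside the resonant zones are stable.
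\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Birkhoff normal forms give the long time stability of small solutions to Hamiltonian PDEs when the linear frequencies are non-resonant, which is usually ensured by external parameters \cite{BG06,FG13,BMP20}. Without parameters, the frequencies have to be moved by the nonlinearity \cite{KP96,Bou00,BFG20}, and some initial data are discarded. The strength of such a result is therefore measured by two quantities: the stability time and the size of the discarded set.

For the Schr\"odinger--Poisson equation, Bernier, Camps, Gr\'ebert and Wang \cite{BCGW} reached the time $\exp(c|\log\eps|^2/\log|\log\eps|)$ for Gevrey data of size $\eps$, after discarding a proportion $\eps^{1/6}$ of them. They raised the question of a result valid for all small data. In this work we show that their conclusion fails for some data, we compute the proportion that has to be discarded, and we extend the time to the scale $\exp(\eps^{-b})$.

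The equation, on $\mathbb T=\R/2\pi\Z$, is
\begin{equation}\tag{NLSP}\label{sp}
\mi\partial_tz-\partial_x^2z+Wz=0,\qquad -\partial_x^2W=|z|^2-\frac1{2\pi}\int_{\mathbb T}|z|^2,\qquad\int_{\mathbb T}W=0 .
\end{equation}
In terms of the Fourier coefficients it reads $\dot z_a=\mi\partial_{\bar z_a}H$, with
\[
H=\sum_{a\in\Z}a^2|z_a|^2+\sum_{\substack{a_1+a_2=b_1+b_2\\ a_1\ne b_1}}\frac{z_{a_1}z_{a_2}\bar z_{b_1}\bar z_{b_2}}{2(a_1-b_1)^2}=:L_2+P_4 .
\]
We fix $\sigma>0$ and $\theta\in(0,1]$, and set $x_a=\sigma|a|^\theta$, $w_a=e^{-x_a}$ and $I_a=|z_a|^2$. The phase space $\cG$ is defined by the norm $\|\cdot\|$ below, and $D$ measures the drift of the actions:
\[
\|z\|=2\sum_{a\in\Z}w_a^{-1}|z_a|,\qquad D(z,z')=\sum_{a\in\Z}w_a^{-1}|I_a(z)-I_a(z')|^{1/2}.
\]

\subsection{Main results}
Let $\Pi_M$ be the projection on the modes $|a|\le M$, let $\cG_M=\Pi_M\cG$, and let $\BB_M(\eps)$ be the closed ball of radius $\eps$ in $\cG_M$. As in \cite{BCGW}, sets of data are measured with the Lebesgue measure $\PP_\eps$ on $\cG_M$, normalized by $\PP_\eps(\BB_M(\eps))=1$. We set $\sL=\log\eps^{-1}$ and allow any integer $M$ with
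\begin{equation}\label{range}
\lfloor\sL^{1+4/\theta}\rfloor\le M\le\eps^{-\beta}.
\end{equation}

\begin{theorem}[Stability]\label{thm:stab}
There is $c_*=c_*(\sigma,\theta)>0$ such that, for all $\kappa\in[0,1)$ and $\eta>0$, there are $\beta,\eps_*>0$ with the following property. For $\eps<\eps_*$ and $M$ as in \eqref{range}, there is an open set $\Theta\subset\cG_M$ with
\[
\PP_\eps(\BB_M(\eps)\setminus\Theta)\le\eps^{2-2\kappa-\eta}
\]
such that, if $z(0)\in\cG$, $\|z(0)\|\le\eps$ and $\Pi_Mz(0)\in\Theta$, the solution to \eqref{sp} exists in $\cG$ for $|t|\le\exp(c_*M^{\theta/2})$ and satisfies there
\begin{equation}\label{concl}
\|z(t)\|\le2\|z(0)\|,\qquad D(z(t),z(0))\le\|z(0)\|^{1+\kappa}.
\end{equation}
\end{theorem}

The exponent $2-2\kappa$ is optimal.

\begin{theorem}[Instability]\label{thm:inst}
For all $\kappa\in[0,1)$ and $\eta>0$ there are $\beta,\eps_*>0$ such that, for $\eps<\eps_*$ and $M$ as in \eqref{range}, the data in $\BB_M(\eps)$ for which $D(z(t),z(0))>\eps^{1+\kappa}$ at some time $t\in[0,\eps^{-4-\eta}]$ have measure at least $\eps^{2-2\kappa+\eta}$. When $\kappa=0$, the same holds for the event $\|z(t)\|>3\eps$.
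\end{theorem}

Taking $\kappa=0$ in both theorems gives the following.

\begin{corollary}\label{cor}
Let $\eta>0$. If $\beta$ and $\eps$ are small enough, $M$ satisfies \eqref{range} and $\eps^{-4-\eta}\le T\le\exp(c_*M^{\theta/2})$, then
\[
\eps^{2+\eta}\le\PP_\eps\Big(z(0)\in\BB_M(\eps)\ :\ \sup_{|t|\le T}\|z(t)\|>2\|z(0)\|\Big)\le\eps^{2-\eta}.
\]
\end{corollary}

\begin{remark}\rm
The estimates of \cite[Theorem 1.1]{BCGW} are \eqref{concl} with $\kappa=1/2$, for $\theta<1$ and for a set defined by the modes $|a|\le\sL^{1+4/\theta}$. With the same modes, we get the time $\exp(c\sL^{2+\theta/2})$ instead of $\exp(c\sL^2/\log\sL)$, and the exceptional measure $\eps^{1-\eta}$ instead of $\eps^{1/6}$. For the bound on the norm alone the measure is $\eps^{2-\eta}$. With $M=\lfloor\eps^{-\beta}\rfloor$ the time is $\exp(c\,\eps^{-\beta\theta/2})$. In all cases the modes $|a|>M$ are arbitrary.
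\end{remark}

\begin{remark}\rm
We do not prove that the time is optimal, nor that Corollary \ref{cor} holds with $T=\infty$. Moreover $\Theta$ need not be invariant under translation of the angles, so we have no analogue of \cite[Proposition 1.5]{BCGW}, where the phases are fixed.
\end{remark}

\subsection{Related results}
For equations without parameters, stability of most small solutions over polynomial times was proved in \cite{Bou00,BFG20}, and in higher dimension in \cite{BC24}. Longer times in Gevrey classes were obtained in \cite{LX24,BCGW}. The best measure estimate we know of is due to Yu and Li \cite{YL25}. For a class of non-local equations containing \eqref{sp}, in an $\ell^2$ Gevrey norm, they discard a proportion $\eps^a$, $a<2/5$, for the time scale of \cite{BCGW}. That scale goes back to Bourgain \cite{Bou04}. It is shown in \cite{YL26} to be sharp for the stability of all data, for some specially constructed equations. Infinite dimensional tori of the parameterless NLS equation, with very fast decaying actions, are built in \cite{BGR24,BP26}.

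The stability proofs without parameters quoted above discard the resonant zones. After the resonant normal form, \eqref{sp} is a perturbation of relative size $\eps^2$ of an integrable system, so these zones have width of order $\eps$. To go below this threshold one has to work inside them. In finite dimension this is done by the singular KAM theory of Biasco and Chierchia \cite{BC23}, which addresses a conjecture of Arnold, Kozlov and Neishtadt. We borrow from it the idea of keeping simple resonances and discarding only double ones. Here the number of modes is a power of $\eps^{-1}$, the actions are exponentially small and must be controlled relative to their own size, and the twist is indefinite. Our instability mechanism is a six-wave exchange, related to the beating found by Gr\'ebert and Thomann \cite{GT12} for the quintic NLS equation.

\subsection{Proof strategy and paper outline}
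Section \ref{sec:set} contains a normal form lemma, which is used at every stage. In Sections \ref{sec:res} and \ref{sec:high} we follow \cite{BCGW} and reduce the problem to the modes $|a|\le M$. In Section \ref{sec:div} we impose that the \emph{product} of two independent small divisors be larger than about $\eps^2$. This costs a measure of about $\eps^2$ and allows one divisor to be very small. In Section \ref{sec:simple} we remove the other harmonics and integrate the remaining one, which may be a pendulum. In Section \ref{sec:kam} we run a superconvergent iteration in the style of Arnold \cite{Arn63}. No twist condition is needed for the pendulum, because the other frequencies can be moved in a direction that hardly affects it. The theorems are proved in Section \ref{sec:main}.

\subsection{Notations}
We may assume $\eta<1-\kappa$. We set
\[
\mu=\eps^2,\qquad\rho=\mu^\kappa,\qquad\alpha=\eta/300,\qquad\nu=\mu^\alpha,\qquad n=2M+1,
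\]
so that $\mu/\rho\le\nu^{300}$. Constants $c,C$ may depend on $\sigma,\theta,\eta$, but never on $\beta$. We write $X\lesssim Y$ for $|X|\le M^CY$, and $X\gtrsim Y$ for $|X|\ge M^{-C}Y$. Since $M\ge\sL$, these symbols absorb logarithms. \emph{The exponent $\beta$ is chosen last}, so that any fixed positive power of $\mu$ occurring below beats the factors $M^C$. Then $\eps$ is taken small.

The norm $\|\cdot\|$ with $\sigma=0$ is denoted by $\|\cdot\|_0$, and $\PP$ stands for $\PP_1$. For an integer vector $\ell$, we set $|\ell|=\sum|\ell_a|$ and $R^{|\ell|}=\prod R_a^{|\ell_a|}$.

\section{Functional setting and a normal form lemma}\label{sec:set}

\subsection{Harmonics}
We write $z_a=\sqrt{I_a}e^{\mi\varphi_a}$ and $\{f,g\}=\mi\sum_a(\partial_{z_a}f\,\partial_{\bar z_a}g-\partial_{\bar z_a}f\,\partial_{z_a}g)$. Let $z^\ell=\prod z_a^{\ell_a^+}\bar z_a^{\ell_a^-}$. Every monomial is a product of actions times a unique $z^\ell$, and we call $\ell$ its \emph{harmonic}. One has $\{z^\ell,h(I)\}=\mi(\ell\cdot\nabla h)z^\ell$. A monomial is \emph{resonant} if its harmonic belongs to
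\[
\cZ=\Big\{\ell\ :\ \sum\ell_a=\sum a\ell_a=\sum a^2\ell_a=0\Big\}.
\]
A non-zero $\ell\in\cZ$ has $|\ell|\ge6$. If $|\ell|=6$, its entries have modulus at most $2$ and one of them equals $1$.

\begin{lemma}\label{lem:gain}
Let $\ell\in\cZ\setminus\{0\}$. Let $j_1,j_2,\dots$ list its support by decreasing modulus, each $j$ being repeated $|\ell_j|$ times. Then, for all $X\ge x_{j_2}$,
\[
x_{j_1}\le X+\frac1{2X}\sum_{i\ge3}x_{j_i}^2,\qquad\prod_iw_{j_i}\le w_{j_1}^2\,e^{-\frac\sigma2|j_1|^{\theta/2}}.
\]
\end{lemma}
\begin{proof}
With $p=2/\theta\ge2$ we have $x_{j_1}^p\le X^p+\sum_{i\ge3}x_{j_i}^p$, and the first bound follows by concavity of $y\mapsto y^{1/p}$. With $X=x_{j_2}$ it gives $\sum_ix_{j_i}\ge2x_{j_1}+\frac12\sum_{i\ge3}x_{j_i}$. By subadditivity it remains to check that $\sum_{i\ge3}j_i^2\ge|j_1|$. This follows from $\sum a^2\ell_a=0$, unless $j_2=-j_1$ and $\ell_{j_1}\ell_{j_2}<0$. In that case it follows from $\sum a\ell_a=0$.
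\end{proof}

\subsection{Iterated averaging}
The next lemma is classical, see \cite{Pos93}. We denote by $\Pi_\cL$ the projection on a set of harmonics $\cL=-\cL$, and set $\ad_\chi=\{\cdot,\chi\}$.

\begin{lemma}\label{lem:nf}
Let $([\,\cdot\,]_t)_{0\le t\le1}$ be a non-increasing family of complete norms, which do not increase when harmonics are deleted, and such that
\begin{equation}\label{bracket}
[\{f,g\}]_{t''}\le\frac{\Gamma\,[f]_t[g]_{t'}}{(t''-t)(t''-t')},\qquad t,t'<t''.
\end{equation}
Let $h=h(I)$ be real, and assume that dividing each harmonic $\ell\in\cL$ by $\ell\cdot\nabla h$ multiplies the norms by at most $\gamma^{-1}$. Let $f$ be real with $[f]_0\le\fe$, let $\fr\ge1$, and assume $q:=100\,\Gamma\fr^2\fe/\gamma\le1/2$. Then there are real $\chi_0,\dots,\chi_{\fr-1}$, with harmonics in $\cL$ and $[\chi_j]_1\le2^{-j}\fe/\gamma$, such that $\Phi^*=e^{\ad_{\chi_{\fr-1}}}\cdots e^{\ad_{\chi_0}}$ satisfies
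\[
\Phi^*(h+f)=h+g+f_+,\qquad\Pi_\cL g=0,\qquad[g-(f-\Pi_\cL f)]_1\le q\fe,\qquad[f_+]_1\le q^\fr\fe .
\]
Moreover $[\Phi^*f']_1\le2[f']_0$ for every $f'$.
\end{lemma}
\begin{proof}
Losing first $1/(2\fr)$, and then $k$ times $1/(2k\fr)$, we get from \eqref{bracket}
\[
[\ad_\chi^kf']_{t+1/\fr}\le k!\,(4e\Gamma\fr^2[\chi]_t)^k[f']_t .
\]
Start from $g_0=0$ and $f_0=f$. Solve $\{h,\chi_j\}+\Pi_\cL f_j=0$, and put $g_{j+1}=g_j+f_j-\Pi_\cL f_j$ and
\[
f_{j+1}=(e^{\ad_{\chi_j}}-1)(g_j+f_j)-\sum_{k\ge2}\frac1{k!}\ad_{\chi_j}^{k-1}\Pi_\cL f_j .
\]
Then $e^{\ad_{\chi_j}}(h+g_j+f_j)=h+g_{j+1}+f_{j+1}$, and by induction $[f_j]_{j/\fr}\le(q/2)^j\fe$. All the claims follow.
\end{proof}

\subsection{Local norms}
Here the indices are $|a|\le M$. We allow a set $S$ of \emph{polar} indices. For $a\in S$ the variables are $(I_a,\varphi_a)\in\R\times\mathbb T$, and $z_a$ is replaced by $e^{\mi\varphi_a}$ in the definition of $z^\ell$. In the spirit of \cite{Bou00,Bou05}, we expand around a real base point $\xi$ and set
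\[
\|f\|_{\xi,r,R}=\sum_\ell R^{|\ell|}\sup_{|I-\xi|_\infty<r}|f_\ell(I)|,\qquad f=\sum_\ell f_\ell(I)z^\ell,
\]
where the $f_\ell$ are holomorphic. This norm bounds $|f|$ on the complex domain $|I-\xi|_\infty<r$, $|z^{\pm e_a}|\le R_a$.

\begin{lemma}\label{lem:loc}
Let $r,\delta\in(0,1]$. Assume $R_a^2\ge e^{4\delta}(\xi_a+r)$ for $a\notin S$, and $R_a\ge e^{2\delta}$ for $a\in S$. Then $[f]_t=\|f\|_{\xi,r(1-t/2),e^{-t\delta}R}$ satisfies \eqref{bracket} with $\Gamma=Cn/(r\delta^2)$. In Lemma \ref{lem:nf}, $\Phi^*$ is then the composition with a product $\Phi$ of Hamiltonian time-one maps. The maps $\Phi^{\pm1}$ are defined at the real points with $|I-\xi|_\infty<r/4$. They move the actions by at most $2\fe/(\gamma\delta)$, and their differentials are bounded by $(n(2+|R|_\infty+|\xi|_\infty)/(r\delta))^{C\fr}$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
For functions $F,G$ of the actions,
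\[
\{Fz^\ell,Gz^k\}=\mi\Big(F\,\ell\cdot\nabla G-G\,k\cdot\nabla F+FG\sum_{a\notin S}\frac{\ell_a^+k_a^--\ell_a^-k_a^+}{I_a}\Big)z^\ell z^k .
\]
Since $|I_a|\le e^{-2\delta}R_a^2$ for $a\notin S$, the norm is submultiplicative. In the last sum, the division by $I_a$ removes a factor $z_a\bar z_a$ and costs at most $1/r$. Cauchy's estimate and $|\ell_a|e^{-s|\ell_a|}\le1/s$ give \eqref{bracket}. Along the real flow of $\chi$,
\begin{equation}\label{dotI}
|\dot I_a|\le\sum_\ell|\ell_a|\,|\chi_\ell(I)|\,|z^\ell|\le[\chi]_1/\delta .
\end{equation}
So the flows exist up to time $\pm1$, and by Taylor's formula they are given by the Lie series. Applying these series to the coordinate functions and using Cauchy's estimate bounds the differentials.
\end{proof}

\begin{remark}\label{rem:glue}\rm
The functions $\chi_j,g,f_+$ are produced by operations that are local in $I$. They depend on $h,f,\cL,\fr$, but not on $\xi,r,R$. Hence the maps built at different base points glue into one injective, volume preserving map. If $f$ has real coefficients, those of $\chi_j$ are imaginary and those of $g$ are real.
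\end{remark}

\section{Resonant normal form}\label{sec:res}

For a homogeneous polynomial $P$ of degree $2m$ which preserves mass and momentum, let $|P|$ be the supremum of its symmetric coefficients. By \cite[Lemmas 2.5 and 2.6]{BCGW}, if $P'$ has degree $2m'$,
\begin{equation}\label{poly}
\|X_P(z)\|\le2m|P|\|z\|^{2m-1},\quad\|dX_P(z)\|\le4m^2|P|\|z\|^{2m-2},\quad|\{P,P'\}|\le4mm'|P||P'| .
\end{equation}
The proofs use only $x_{a+b}\le x_a+x_b$, so they also apply to $\theta=1$ and to $\|\cdot\|_0$. We need the following variant of \cite[Proposition 3.1]{BCGW}. Let $A_{ab}=(a-b)^{-2}$ for $a\ne b$, $A_{aa}=0$, and $L_4=\frac12I\cdot AI$.

\begin{proposition}\label{prop:res}
There is a symplectic map $\Phi_0$ such that, for $\|z\|\le M^{-3}$,
\[
\|\Phi_0^{\pm1}(z)-z\|\lesssim\|z\|^3,\qquad\|d\Phi_0^{\pm1}(z)-\mathrm{Id}\|\lesssim\|z\|^2,
\]
the same bounds hold for $\|\cdot\|_0$, and
\[
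H\circ\Phi_0=L_2+L_4+\sum_{m\ge3}K_{2m}+\sum_{m>M}R_{2m},\qquad|K_{2m}|,\,|R_{2m}|\le M^{4m}.
\]
The polynomials $K_{2m}$ are resonant and have real coefficients.
\end{proposition}
\begin{proof}
Let $\varrho=M^{-2}$ and $[P]_t=\sum_m|P_{2m}|((2-t)\varrho)^{2m}$. By \eqref{poly}, \eqref{bracket} holds with $\Gamma=\varrho^{-2}$. Apply Lemma \ref{lem:nf} with $h=L_2$, $f=P_4$, $\gamma=1$, $\fr=M$, and $\cL$ the set of non-resonant harmonics. Then $\fe\le C\varrho^4$ and $q\le CM^{-2}$. Each step raises the order of $f_j$ by two, and the resonant part of $P_4$ is $L_4$. By \eqref{poly} the flows are holomorphic in $(z,\bar z)$ on the ball of radius $\varrho/4$, and differ from the identity by terms of order at least three. The bounds on $\Phi_0^{\pm1}$ follow from Cauchy's estimates.
\end{proof}

For $\ell\in\cZ$ with $|\ell|=6$, let $c_\ell$ be the coefficient of $z^\ell$ in $K_6$, and set $c_\ell=0$ if $|\ell|>6$. By construction $K_6$ is the resonant part of $\frac12\{P_4-L_4,\chi_0\}$. So, when $\ell$ is supported in $[-M,M]$, $c_\ell$ is a rational number with denominator at most $M^C$. In particular $c_\ell=0$ or $c_\ell\gtrsim1$.

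\section{Dynamics of the high modes}\label{sec:high}

Given a solution $z$ to \eqref{sp}, we set
\[
u_a(\tau)=\eps^{-1}e^{-\mi a^2t}\big(\Phi_0^{-1}(z(t))\big)_a,\qquad\tau=\mu t .
\]
Let $\cH^\infty=L_4+\sum_{m\ge3}\mu^{m-2}K_{2m}$, and let $\cH$ be its restriction to $\cG_M$. As $\cH^\infty$ commutes with $L_2$, Proposition \ref{prop:res} gives, while $\|u\|\le4$,
\begin{equation}\label{equ}
\dot u=X_{\cH^\infty}(u)+\mathcal R,\qquad\|\mathcal R\|\le w_M .
\end{equation}
As usual, the change of variables is justified for smoother solutions and extended by density, see \cite[Section 7.2]{BCGW}.

\begin{lemma}\label{lem:high}
Assume $\|u\|\le4$ on $[0,T]$. Then $v=\Pi_Mu$ solves
\begin{equation}\label{eqv}
\dot v=X_\cH(v)+\mathcal F,\qquad\|\mathcal F\|_0\le w_M^{1/2}.
\end{equation}
Moreover, if $1\le B\le M$ and $\delta:=2Te^{-\frac\sigma2B^{\theta/2}}\le1$, then on $[0,T]$
\[
\sum_{|a|>B}w_a^{-1}|I_a(u(\tau))-I_a(u(0))|^{1/2}\le3\sqrt\delta .
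\]
\end{lemma}
\begin{proof}
The field $X_{\cH^\infty}$ is Lipschitz for $\|\cdot\|_0$ and $\|u-v\|_0\le4w_M$, which gives \eqref{eqv}. Only the monomials whose harmonic has $\ell_a\ne0$ contribute to the derivative of $|u_a|$. By Lemma \ref{lem:gain}, the product of the weights of such a monomial is at most $w_a^2e^{-\frac\sigma2|a|^{\theta/2}}$. Since $a$ is determined by the other indices, the total variation $\delta_a$ of $|u_a|$ on $[0,T]$ satisfies
\[
\sum_{|a|>B}\frac{\delta_a}{w_a}\le Tw_M+Te^{-\frac\sigma2B^{\theta/2}}\sum_{m\ge3}2m\,\mu^{m-2}M^{4m}4^{2m}\le\delta .
\]
Now $|I_a(u(\tau))-I_a(u(0))|\le\delta_a(2|u_a(0)|+\delta_a)$, and we conclude by Cauchy--Schwarz.
\end{proof}

\section{Small divisors}\label{sec:div}

From now on all harmonics are supported in $[-M,M]$. We set $\omega_\ell(I)=\ell\cdot AI$.

\subsection{Volumes}
The measure $\PP$ is proportional to $dI\,d\varphi$. For a set $V$ of indices,
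\[
\mathrm{vol}\Big\{I\in\R_+^V:2\sum_{a\in V}\sqrt{I_a}/w_a\le\lambda\Big\}=\frac{\lambda^{2\#V}}{(2\#V)!}\prod_{a\in V}\frac{w_a^2}2 .
\]
By Fubini's theorem we obtain the following.

\begin{lemma}\label{lem:vol}
Let $U$ be a set of at most $7$ indices. Let $\mathcal A$ be a set on which $2\sum_{a\notin U}\sqrt{I_a}/w_a\le1+3/n$, and whose sections in the variables $(I_a,\varphi_a)_{a\in U}$ have measure at most $\mathsf m$. Then $\PP(\mathcal A)\lesssim\mathsf m\prod_{a\in U}w_a^{-2}$.
\end{lemma}

\subsection{Non-degeneracy}
The first lemma refines an argument of \cite{BFG20}.

\begin{lemma}\label{lem:short}
Fix $Q\ge1$, and let $\ell,\tilde\ell$ be integer vectors with $|\ell|,|\tilde\ell|\le Q$. If $\ell\neq0$, then $(A\ell)_b\gtrsim1$ for at least two indices $|b|\le3Q$. If $\ell,\tilde\ell$ are independent, some minor of $(A\ell,A\tilde\ell)$ with rows $|b|,|b'|\le3Q$ is $\gtrsim1$.
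\end{lemma}
\begin{proof}
Let $y\ne0$ be a real combination of $\ell$ and $\tilde\ell$. The rational function $b\mapsto\sum_ay_a(a-b)^{-2}$ is non-zero and has at most $4Q-2$ zeros. It equals $(Ay)_b$ at the $4Q+1$ or more integers $|b|\le3Q$ outside the two supports. This gives non-zero entries and a non-zero minor. They are rational numbers with denominators at most $M^C$.
\end{proof}

For long harmonics we need a second lemma, proved in Appendix \ref{app:long}.

\begin{lemma}\label{lem:long}
Fix $Q\ge6$, and let $B\le M/4$ be large enough. Let $\ell\ne0$ be an integer vector with
\begin{equation}\label{sparse}
\#\operatorname{supp}\ell\le B^{3/5},\qquad\sum_{|a|>B}|\ell_a|\le Q .
\end{equation}
Let $\ell_*$ be either $0$, or an element of $\cZ$ of length $6$, supported in $[-B,B]$, with $\ell_{*,a_*}=1$ and $\ell_{a_*}=0$ for some $a_*$. Then there is a real vector $v$, supported in $[-4B,4B]$, with
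\[
|v|_\infty\le1,\qquad v\cdot A\ell_*=0,\qquad v\cdot A\ell\gtrsim1 .
\]
\end{lemma}

\subsection{Good points}
Let $N=100+\lceil20/\alpha\rceil$ and $r_1=\mu^{C_0}$, where $C_0\ge10$ is an absolute constant fixed in Proposition \ref{prop:int}. Let $N_1=\lceil(C_0N+4)/\alpha\rceil$, so that $\nu^{N_1}\le\mu^4r_1^N$.

A point of $\BB_M(1+1/n)$ is \emph{good} if its actions satisfy
\begin{equation}\label{good}
|\omega_\ell\,\omega_{\tilde\ell}|\ge\mu\nu^{-100},\qquad|\omega_\ell|\,I_a/w_a^2\ge\mu\nu^{-100},\qquad|\omega_\ell|\,\rho\ge\mu\nu^{-100},
\end{equation}
for all $a$ and all independent $\ell,\tilde\ell\in\cZ$ of length at most $N_1$.

There are $\lesssim1$ such conditions, and $\{|xy|\le\delta\}\cap[-C,C]^2$ has area $O(\delta\log\delta^{-1})$. We apply Lemmas \ref{lem:short} and \ref{lem:vol} with $U=\{b,b'\}$, $\{a,b\}$ and $\{b\}$ respectively, and get
\begin{equation}\label{badmeas}
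\PP\big(\text{points of }\BB_M(1+1/n)\text{ that are not good}\big)\lesssim\mu\nu^{-100}/\rho .
\end{equation}

\section{Normal form near a simple resonance}\label{sec:simple}

\subsection{Removing all harmonics but one}

\begin{proposition}\label{prop:one}
Let $\ell_*\in\cZ$ be primitive with $|\ell_*|\le N_1$, and let $c_{\ell_*}$ be as in Section \ref{sec:res}. Let $d_2\le1$ satisfy $d_2^2\gtrsim\mu\nu^{-100}$. Let $\xi\in[0,1]^n$ satisfy $|\omega_\ell(\xi)|\ge d_2$ for all $\ell\in\cZ\setminus\Z\ell_*$ with $|\ell|\le N_1$. Then there is a symplectic map $\Phi_1$, depending only on $\ell_*$, such that
\[
\cH\circ\Phi_1=L_4+F+f,\qquad F=\sum_{m\in\Z}F_m(I)z^{m\ell_*},\qquad F_m=F_{-m}\ \text{real},
\]
where the harmonics of $f$ belong to $\cZ$. In the norm $\|\cdot\|_{\xi,4\nu d_2,\nu^{-1}}$,
\begin{equation}\label{F}
\|F_0\|\lesssim\mu\nu^{-12},\quad\|F-F_0-\mu c_{\ell_*}(z^{\ell_*}+z^{-\ell_*})\|\lesssim\mu':=\mu^2\nu^{-25}d_2^{-2},\quad\|f\|\le\nu^{N_1}.
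\end{equation}
The maps $\Phi_1^{\pm1}$ move $I_a$ by $\lesssim\mu\nu^{-12}/d_2$, and by $\lesssim\mu\nu^{-12}w_a^2/d_2$ at the points with $\|z\|\le4$.
\end{proposition}
\begin{proof}
Apply Lemmas \ref{lem:nf} and \ref{lem:loc} with $h=L_4$, $r=8\nu d_2$, $R_a=\nu^{-2}$, $\delta=1$, $\gamma=d_2/2$, $\fr=N_1$, and $\cL$ the set of harmonics in the statement. The term $\mu K_6$ has norm $\lesssim\mu\nu^{-12}$, and the following terms have total norm $\lesssim\mu^2\nu^{-16}$. Hence $q\lesssim\mu\nu^{-13}d_2^{-2}\lesssim\nu^{87}$ and $q\fe\lesssim\mu'$.

Let $F=\Pi_{\Z\ell_*}g$. The other harmonics of $g$ have length larger than $N_1$, so they gain a factor $(e\nu)^{N_1}$ when the weights are lowered to $\nu^{-1}$. This proves \eqref{F}. The last claim follows from \eqref{dotI}. Indeed, by Lemma \ref{lem:gain}, $|z^\ell|\le3^{N_1}w_a^2$ if $\ell\in\cL$, $\ell_a\ne0$ and $|z_c|\le3w_c$ for all $c$.
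\end{proof}

\subsection{Integrating the last harmonic}
Let $u^0$ be a good point. Let $\ell_*$ minimize $|\omega_\ell|$ at $u^0$ among the non-zero $\ell\in\cZ$ of length at most $N_1$. It is primitive. Let $d_1\le d_2$ be the largest powers of $2$ not exceeding, respectively, $\min(1,|\omega_{\ell_*}|)$ and the minimum of $1$ and of the divisors with $\ell\notin\Z\ell_*$. By \eqref{good},
\begin{equation}\label{d12}
\mu\nu^{-100}\le4\min(d_1d_2,\rho d_1).
\end{equation}

So Proposition \ref{prop:one} applies. It moves the actions by $\lesssim\nu^{88}\min(d_1,\rho w_a^2)$. From now on $\xi$ denotes the actions of $\Phi_1^{-1}(u^0)$, and $\omega_*=\omega_{\ell_*}(\xi)$. The bounds \eqref{F} hold with center $\xi$ and radius $3\nu d_2$. By \eqref{good}, \eqref{d12} and Cauchy's estimates, on the polydisc of radius $2\nu d_2$,
\begin{equation}\label{facts}
\begin{gathered}
d_1/2\le|\omega_*|\le Cd_1,\qquad\xi_a\ge c\,\mu\nu^{-100}w_a^2/d_1,\\
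\nabla F_0\lesssim\nu^{87}d_1,\qquad\nabla^2F_0\lesssim\nu^{86},\qquad\mu'\lesssim\min(\nu^{175}d_1^2,\nu^{75}\mu).
\end{gathered}
\end{equation}

In the next statement, either $S=\emptyset$, $\varsigma=1$ and $\ell'=\ell$, or $S=\operatorname{supp}\ell_*$ has a distinguished element $a_*$, and $\ell'$ denotes $\ell$ with its entry $\ell_{a_*}$ set to $0$. When $S=\emptyset$, the conditions involving $a_*$ are void.

\begin{proposition}\label{prop:int}
Outside a set of measure at most $\mu^2$, each good point $u^0$ can be given a label, taken from a set of cardinal $\lesssim1$, with the following properties. The label determines $S$, a number $\varsigma\in[\mu^2,1]$, and an injective system of symplectic coordinates with polar set $S$. In these coordinates $\cH=h_1(I)+f_1$. Denote by $\xi^1$ the new actions of $u^0$.
\begin{enumerate}
\item[(a)] For $a\in S$, $w_a^2\ge\mu$ and $|\xi^1_a|\le C$. On $|I-\xi^1|_\infty<r_1$, $h_1$ is holomorphic and $\lesssim1$. The harmonics of $f_1$ satisfy $\ell'\in\cZ$, and $\|f_1\|_{\xi^1,r_1,R}\le r_1^N$ with
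\[
R_a=\nu^{-1/15}\max(w_a,\eps)\ \ (a\notin S),\qquad R_a=\nu^{-1/15}\ \ (a\in S\setminus\{a_*\}),\qquad R_{a_*}=e^{2\varsigma}.
\]
\item[(b)] Let $\sigma B^\theta\ge\sL$ and $B\le M/4$. Let $\ell\ne0$ be such that $\ell'$ satisfies \eqref{sparse} with $Q=100N$, and $|\ell'|,\ \varsigma|\ell_{a_*}|\le M^2$. Then at $\xi^1$, either $|\ell\cdot\nabla h_1|\ge\mu^2$, or $|\partial_b(\ell\cdot\nabla h_1)|\ge\mu$ for some $|b|\le4B$.
\item[(c)] Let $v$ be a point with $\|v\|\le2$ whose new actions $I^1$ satisfy $|I^1-\xi^1|_\infty<r_1$. Then $|I_a(v)-I^1_a|\le\nu^{80}\rho w_a^2$ for $a\notin S$, and $|I_a(v)-\xi_a|\le\nu^{80}\rho w_a^2$ for $a\in S$. The change of coordinates and its inverse have differentials bounded by $\mu^{-C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The label contains $(\ell_*,d_1,d_2)$. Let $w_*$ be the smallest weight on the support of $\ell_*$. We split the proof in five steps.

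\step{(1) The perturbative case.}
Assume that $c_{\ell_*}=0$ or $\mu w_*^2\le\nu^{40}d_1^2$. Then we take $S=\emptyset$. Let $r=\nu^2d_1$ and $R_a=\nu^{-1}\max(w_a,\sqrt{d_1})$. With the notation of Lemma \ref{lem:gain} for $\ell_*$, we have
\[
\prod_i\max(w_{j_i},\sqrt{d_1})\le\max(w_*^2,d_1).
\]
This is clear if $w_{j_2}\le\sqrt{d_1}$, and otherwise it follows from $\prod_{i\ge2}w_{j_i}\le w_*$. Hence, by \eqref{F}, \eqref{d12} and \eqref{facts},
\[
\fe:=\|F-F_0\|_{\xi,r,R}\lesssim\min\big(\nu^{34}d_1^2,\ \mu R^{|\ell_*|}\big).
\]
Apply Lemma \ref{lem:nf} to $h=L_4+F_0$ and $F-F_0$, with $\cL=\Z\ell_*\setminus\{0\}$, $\gamma=d_1/4$, $\delta=1$ and $\fr=N_1$. Here $q\lesssim\nu^{32}$. We obtain $h_1=L_4+F_0+g(I)$ with $\nabla^2h_1-A\lesssim\nu^{30}$, and a remainder of norm at most $3\nu^{N_1}$. This gives (a).

Property (b) follows from Lemma \ref{lem:long}, applied with $0$ in place of $\ell_*$. In \eqref{dotI} only the indices in the support of $\ell_*$ move, and
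\[
\dot I_a\lesssim(\fe/d_1)\,|z^{\ell_*}|/R^{|\ell_*|}\lesssim\mu w_*^2/d_1\lesssim\nu^{100}\rho w_a^2 .
\]
This gives (c).

\step{(2) The resonant case: scaling.}
From now on $c_{\ell_*}\ne0$ and $\mu w_*^2>\nu^{40}d_1^2$. Then $|\ell_*|=6$ and $w_*^2\ge\mu$. Let $S=\operatorname{supp}\ell_*$ and fix $a_*$ with $\ell_{*,a_*}=1$. Put $\psi=\ell_*\cdot\varphi$ and $P_c=I_c-\ell_{*,c}I_{a_*}$ for $c\ne a_*$. The pairs $(I_{a_*},\psi)$ and $(P_c,\varphi_c)$ are canonical, and $H_0=L_4+F$ preserves $P$. Set
\begin{gather*}
\mathsf a=\ell_*\cdot A\ell_*,\qquad\sff=2\mu|c_{\ell_*}|\,\xi^{|\ell_*|/2},\qquad\Omega_0=\max(|\omega_*|,\sqrt{|\mathsf a|\sff}),\qquad Y=\sff/\Omega_0,\\
\Lambda=\max(Y,\Omega_0),\qquad\varrho=\nu^2\min(d_2,\ \mu\nu^{-100}w_*^2/d_1).
\end{gather*}
We do not know whether $\mathsf a$ can vanish, and we allow it.

By \eqref{facts}, $\varrho\le C\nu^2\xi_a$ for $a\in S$. The assumption $d_1^2<\mu\nu^{-40}w_*^2$ and \eqref{d12} give $d_1\lesssim\nu^{58}\varrho$. Lemma \ref{lem:gain} gives $\sff\lesssim\mu w_*^2$, so $\sff/d_1\lesssim\nu^{98}\varrho$. Therefore
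\begin{equation}\label{scales}
\Lambda\lesssim\nu^{58}\varrho,\qquad Y\lesssim\nu^{100}\rho w_*^2,\qquad\Omega_0\ge\mu,\qquad Y\gtrsim\mu^4 .
\end{equation}

Write $I=p+Yy\,\ell_*$, where $|y|<100$ and $p$ belongs to
\[
\mathcal P=\{p\in\mathbb C^n:\ |p-\xi|_\infty<\varrho,\ |\ell_*\cdot A(p-\xi)|<\nu d_1\}.
\]
By \eqref{F} and \eqref{facts}, for $|\operatorname{Im}\psi|<1$,
\[
H_0=L_4(p)+F_0(p)+\sff\,\tilde H,\qquad\tilde H=\mathsf b_1y+\tfrac12\mathsf b_2y^2\pm\cos\psi+\mathsf R(y,\psi,p).
\]
Here $\mathsf b_1=\omega_*/\Omega_0$ and $\mathsf b_2=\mathsf a\sff/\Omega_0^2$, so $\max(|\mathsf b_1|,|\mathsf b_2|)=1$. The function $\mathsf R$ is holomorphic, even in $\psi$, and $\lesssim\nu$. The pair $(y,\psi)$ follows the flow of $\Omega_0\tilde H$.

For $c\in S$, Cauchy's estimate bounds $\partial_{I_c}(F-F_0)$ by $C\sff/\varrho\lesssim d_1$, and the same holds for $c\notin S$. So, for all $c$,
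\begin{equation}\label{speed}
\partial_{I_c}H_0-(Ap)_c\lesssim\Lambda .
\end{equation}

\step{(3) A holomorphic family of periodic orbits.}
We claim that, after discarding a small set, the orbit of $H_0$ through our point belongs to a family of closed curves $s\mapsto(y,\psi)(s,E,p)$ with the following properties. The period $T_0(E)$ satisfies $c\le|T_0|\le C\sL$. The family is holomorphic for $p\in\mathcal P$, $|E-E_0|<\mu^C$ and $|\operatorname{Im}s|<c$, with absolute constants, where $E_0$ is the value of $E$ at our point. Time is given by $d\tau/ds=\mathsf g/\Omega_0$, where $\mathsf g$ is holomorphic and $|\mathsf g|\le C$, and $\operatorname{Re}\mathsf g$ has a fixed sign and modulus at least $c$.

If $|\mathsf b_2|\le1/10$, then $|\mathsf b_1|=1$. We take $s=\psi$ and $E=\tilde H$, and solve for $y$ by the implicit function theorem. Then $\mathsf g=1/\partial_y\tilde H$.

If $|\mathsf b_2|>1/10$, let $x=|\mathsf b_2|^{1/2}(y+\mathsf b_1/\mathsf b_2)$. At our point $x=\omega_*/\sqrt{|\mathsf a|\sff}$ up to sign, and $|x|<\sqrt{10}$. We add $\pi$ to $\psi$ if necessary, a choice that depends only on $\ell_*$ and that we make in both regimes. Then, up to a sign and a constant, $\tilde H=\frac12x^2-\cos\psi+O(\nu^{1/2})$.

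The Morse lemma in the variable $x$ gives $\tilde H=\frac12\tilde x^2+V(\cos\psi,p)$. The potential is a function of $\cos\psi$ because it is even, and $V(\zeta,p)=-\zeta+O(\nu^{1/2})$ near $[-1,1]$. Write $V=\mathsf c_0(p)-\mathsf c_1(p)W$ with $W(\pm1,p)=\pm1$, and define $\psi'$ by
\[
\cos\psi'=W(\cos\psi,p),\qquad\sin\psi'=\sin\psi\,\Big(\frac{1-W(\cos\psi,p)^2}{1-\cos^2\psi}\Big)^{1/2}.
\]
With $x'=\tilde x/\sqrt{\mathsf c_1}$, we get a holomorphic change of variables, $O(\nu^{1/2})$-close to the identity for $|x|<10$, such that
\[
\tilde H=\mathsf c_0+\mathsf c_1E,\qquad E=\tfrac12x'^2-\cos\psi' .
\]
The motion is thus a time change of the standard pendulum, by a factor $\mathsf g=\pm|\mathsf b_2|^{-1/2}(1+O(\nu^{1/2}))$. We discard the points with $|E_0^2-1|\le\mu^{20}$. For the others, the pendulum period is an elliptic integral bounded by $C\sL$, and the claim follows from Gr\"onwall's lemma.

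Let us measure the discarded set. Fix $(\ell_*,d_1,d_2)$ and $P$. In the second regime $\mathsf a$ is a non-zero rational number, so $\mathsf a\gtrsim1$. By \eqref{facts}, the actions of two points in this regime differ by $\lesssim d_1$. So their values of $\sff$ agree up to a factor $1+o(1)$, and all these points lie in the chart $|x|<10$ of any one of them. The function $E$ is the energy normalized by its two critical values, so it does not depend on the chart. The discarded points therefore occupy an area at most $\mu^{10}$ in the plane $(I_{a_*},\psi)$. By Lemma \ref{lem:vol} with $U=S$, their measure is $\lesssim\mu^4$.

\step{(4) Action-angle variables.}
Add to the label the type of the orbit: libration, or rotation in one of the two directions. Let $J=\frac1{2\pi}\oint I_{a_*}d\psi$. For a given label, $(J,P)$ determines the reduced orbit. Indeed, distinct rotations are disjoint non-contractible curves, and the librations lie in one chart and are nested. So $H_0=h_1(J,P)$, and
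\[
\Omega:=\partial_Jh_1=\frac{2\pi}{\text{period}},\qquad\varpi_c:=\partial_{P_c}h_1=\text{time average of }\partial_{I_c}H_0 .
\]
By Step 3 and \eqref{speed}, these are holomorphic functions of $(E,p)$, with
\begin{equation}\label{freq}
c\,\Omega_0/\sL\le|\Omega|\le C\Omega_0,\qquad\varpi_c-(Ap)_c\lesssim\Lambda .
\end{equation}
Since $|\partial_EJ|\ge cY\gtrsim\mu^4$, $E$ is a holomorphic function of $(J,P)$ on a polydisc of radius $\mu^C$, with $C$ absolute.

The manifold $\{\psi=0,\ \varphi_c=0\}$ is Lagrangian and transverse to the tori. For librations we keep its part where $\dot\psi>0$. The Liouville--Arnold construction gives the angles conjugate to $J$ and $P_c$:
\[
\vartheta=\Omega\tau,\qquad\varphi_c'=\varphi_c-\int_0^\tau(\partial_{I_c}H_0-\varpi_c),
\]
where $\tau$ is the time elapsed since $\psi=0$. For $c\notin S$ we have $P_c=I_c$, and we use the variable $\sqrt{I_c}e^{\mi\varphi'_c}$, which is $z_c$ times a phase. We give the index $a_*$ to the pair $(J,\vartheta)$.

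By \eqref{speed} and \eqref{freq}, the integrand above is $\lesssim\Lambda$. Choose for $\varsigma$ a power of $2$ of order $M^{-C}\Omega_0/\Lambda$, with $C$ large, and add it to the label. At $(J,P)=\xi^1$ and for $|\operatorname{Im}\vartheta|<3\varsigma$, the imaginary parts of $\psi$ and of $\varphi_c-\varphi_c'$ are then at most $1/4$. By Cauchy's estimate they remain at most $1/2$ for $|(J,P)-\xi^1|_\infty<2r_1$, if the absolute constant $C_0$ is large enough.

Let the new variables also satisfy $|z^{\pm e_c}|\le\nu^{-1/10}$ for $c\ne a_*$. As $\varphi_{a_*}=\psi-\sum_{c\ne a_*}\ell_{*,c}\varphi_c$, the old variables then satisfy $|z_a|,|\bar z_a|\le\nu^{-1}$ for all $a$. So $|f|\le\nu^{N_1}$ on this domain, and the coefficients of $f_1:=f$ in the new variables obey
\[
|f_{1,\ell}|\le\nu^{N_1}\nu^{|\ell'|/10}e^{-3\varsigma|\ell_{a_*}|}.
\]
Summing over $\ell$ gives the bound in (a). The function $f$ commutes with $\sum_aa^jI_a=\sum_{c\ne a_*}c^jP_c$ for $j=0,1,2$, so $\ell'\in\cZ$. Property (c) follows from the bound on $Y$ in \eqref{scales} and from Cauchy's estimates; the inverse map is controlled by symplecticity.

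\step{(5) Non-degeneracy.}
Let $m=\ell_{a_*}$ and $G=\ell\cdot\nabla h_1=m\Omega+\ell'\cdot\varpi$. If $\ell'=0$, then $|G|\ge|\Omega|\ge\mu^2$. Otherwise take $v$ from Lemma \ref{lem:long}, applied to $\ell'$ and $\ell_*$. Since $v\cdot A\ell_*=0$, the disc $p=\xi+\zeta v$, $|\zeta|<\varrho$, lies in $\mathcal P$.

Fix $E=E_0$. By \eqref{freq} we have $m\Omega\lesssim\Omega_0/\varsigma\lesssim\Lambda$, and so
\[
G-\ell'\cdot A\xi-\zeta\,v\cdot A\ell'\lesssim\Lambda\lesssim\nu^{58}\varrho\qquad(|\zeta|<\varrho).
\]
Cauchy's estimate gives $dG/d\zeta\gtrsim1$ at $\zeta=0$. The vector $d(J,P)/d\zeta$ is supported in $[-4B,4B]$. It is also bounded, because up to $O(Y\sL)$ the action $J$ equals $0$ or $\pm p_{a_*}$. This proves (b).
\end{proof}

\section{Superconvergent normal form}\label{sec:kam}

\begin{proposition}\label{prop:kam}
There are $c_0=c_0(\sigma,\theta)>0$, $B\in[c_0M,M]$, and a set $\mathcal O$ of good points with
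\[
\PP(\BB_M(1+1/n)\setminus\mathcal O)\lesssim\mu\nu^{-100}/\rho,
\]
such that the following holds. Let $v$ solve \eqref{eqv} on $[0,T]$, with $T\le e^{\sigma B^\theta}$ and $\|v\|\le3/2$. Assume that $\|v(0)-u^0\|_0\le w_M^{1/2}$ for some $u^0\in\mathcal O$. Then
\[
|I_a(v(\tau))-I_a(v(0))|\le\nu^{50}\rho\,w_a^2\qquad\text{for }|a|\le B,\ \tau\in[0,T].
\]
\end{proposition}

\begin{proof}
We fix a label and split the proof in five steps.

\step{(1) Induction.}
Let $r_{k+1}=r_k^{25}$, $\lambda_k=\log r_k^{-1}$, $\sigma B_k^\theta=\lambda_k$ and $\iota_k=1+1/k$. We stop at the last index $\bar k$ with $\lambda_{\bar k}\le c_1\sigma M^\theta$, where $c_1\le1/4$ is a small absolute constant. Then $4B_k\le M$, and $B:=B_{\bar k}\ge c_0M$. Set
\[
\fu_{k,a}=\iota_k+\max\Big(\frac\alpha{40}\iota_kx_a,\ x_a-\frac{\lambda_k}2\Big),\qquad
R_{k,a}=\begin{cases}w_ae^{\fu_{k,a}}&a\notin S,\\ e^{\fu_{k,a}}&a\in S\setminus\{a_*\},\\ e^{\iota_k\varsigma}&a=a_* .\end{cases}
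\]
At step $k$, each point $u^0$ that has not been discarded has actions $\xi^k$ in new coordinates, which depend only on the label. In these coordinates
\[
\cH=h_k(I)+f_k,\qquad\|f_k\|_{\xi^k,r_k,R_k}\le r_k^N .
\]
Moreover $h_k\lesssim1$ on the polydisc, and the harmonics of $f_k$ satisfy $\ell'\in\cZ$. For $k=1$ this is Proposition \ref{prop:int}(a), whose weights are larger than $R_1$. We will also obtain
\begin{equation}\label{incr}
|h_{k+1}-h_k|\le2r_k^N\ \text{ on }|I-\xi^{k+1}|_\infty<r_{k+1},\qquad|\xi_a^{k+1}-\xi_a^k|\le r_k^{70}w_a^2 .
\end{equation}

\step{(2) The harmonics to be removed.}
Let $\delta_k=\varsigma(\iota_k-\iota_{k+1})/2$ and
\[
\cL_k=\big\{\ell\ne0:\ \ell'\in\cZ,\ (e^{-\delta_k}R_k/R_{k+1})^{|\ell|}\le r_{k+1}^{-N}\big\}.
\]
The logarithm of $e^{-\delta_k}R_{k,a}/R_{k+1,a}$ equals $\delta_k$ for $a=a_*$. For the other indices, it is at least $ck^{-2}(1+x_a)$ if $|a|\le B_k$, and at least $\lambda_k/4$ if $|a|>B_k$. So for $\ell\in\cL_k$, with $W=k^2\lambda_k$,
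\[
\sum_{|a|>B_k}|\ell_a|\le100N,\qquad\sum_{|a|\le B_k}|\ell'_a|(1+x_a)\le CW,\qquad\varsigma|\ell_{a_*}|\le CW .
\]
As $k\le C\log\lambda_k$, the support of $\ell'$ has at most $CW^{1/(1+\theta)}\le B_k^{3/5}$ points. Thus Proposition \ref{prop:int}(b) applies with $B_k$. Moreover $|\ell|\lesssim\mu^{-2}$, and
\[
\#\cL_k\lesssim\mu^{-2}\exp\big(CW^{1/(1+\theta)}\log W\big),\qquad\text{so}\quad\#\cL_k\le r_k^{-1}.
\]

\step{(3) Measure estimate.}
Let $G_\ell=\ell\cdot\nabla h_k$ and $\gamma_k=r_k^{18}$. We discard $u^0$ if $|G_\ell(\xi^k)|\le2\gamma_k$ for some $\ell\in\cL_k$. By \eqref{incr} and Cauchy's estimates, the first and second derivatives of $h_k$ at $\xi^k$ differ from those of $h_1$ at $\xi^1$ by at most $r_1^{40}$. So, by (b), a discarded point satisfies $|\partial_bG_\ell(\xi^k)|\ge\mu/2$ for some $|b|\le4B_k$. Also $|\nabla G_\ell|_1\le r_k^{-3}$ and $|\partial_b^2G_\ell|\le r_k^{-4}$ within distance $r_k/2$ of $\xi^k$.

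Fix $\ell$ and $b$, and cut a line parallel to $e_b$ into intervals of length $r_k^5$. On any interval containing such a point $\xi^k$, we have $|\partial_bG_\ell|\ge\mu/4$. Hence these points occupy a length at most $\gamma_kr_k^{-6}$ on the line. By Remark \ref{rem:glue}, the passage to the new coordinates is injective and preserves volume. By (c) and \eqref{incr}, Lemma \ref{lem:vol} applies with $U=S\cup\{b\}$, and $\prod_Uw_a^{-2}\le\mu^{-6}r_k^{-8}$. Summing over $\ell$ and $b$, the measure discarded at step $k$ is $\lesssim\gamma_kr_k^{-16}$.

Let $\mathcal O$ be the set of points that are never discarded. Summing over $k$ and over the labels, and using \eqref{badmeas}, we obtain the announced measure estimate.

\step{(4) The new variables.}
For the remaining points, $|G_\ell|\ge\gamma_k$ on $|I-\xi^k|_\infty<4r_{k+1}$. Apply Lemmas \ref{lem:nf} and \ref{lem:loc} with this radius, the weights $R_k$, $\delta=\delta_k\ge r_k$, $\cL=\cL_k$ and $\fr=50$. Here $q\le r_k^{N-46}\le r_k^{N/2}$. Add the mean of $g$ to $h_k$, and let $f_{k+1}$ collect $f_+$ and the other harmonics of $g$. By the definition of $\cL_k$, the norm of $f_{k+1}$ with the weights $R_{k+1}$ is at most $r_k^{26N}+2r_k^Nr_{k+1}^N\le r_{k+1}^N$.

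It remains to control the actions relative to $w_a^2$. For $a\in S$, Lemma \ref{lem:loc} suffices, since $w_a^2\ge\mu$. Let $a\notin S$ and $\ell\in\cL_k$ with $\ell_a\ne0$. Apply Lemma \ref{lem:gain} to $\ell'$, with $X=\max(x_{j_2},20\lambda_k/\alpha)$, and write $\fu_j=\fu_{k,j}-\iota_k$. For $i\ge3$,
\[
\frac{x_{j_i}^2}{2X}\le\frac\alpha{40}x_{j_i}\le\fu_{j_i}\ \text{ if }x_{j_i}\le\lambda_k,\qquad\frac{x_{j_i}^2}{2X}\le\frac{x_{j_i}}2\le\fu_{j_i}\ \text{ otherwise}.
\]
Since $\fu_j\ge x_j-\lambda_k/2$ for $j=j_1,j_2$, we deduce
\[
\sum_i\fu_{j_i}\ge2x_a-(1+20/\alpha)\lambda_k .
\]
So, at real points with $|z_c|\le w_c$ for all $c\notin S$, \eqref{dotI} gives
\begin{equation}\label{rel}
|\dot I_a|\le r_k^{-1}\,r_k^{N-18}\,r_k^{-1-20/\alpha}\,w_a^2\le r_k^{80}w_a^2 .
\end{equation}
This proves \eqref{incr} and closes the induction. The displacements are summable, so the condition $|z_c|\le w_c$ holds at all stages for any point that starts with norm at most $3/2$.

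\step{(5) Dynamics.}
Let $r=r_{\bar k}$. The composition of all the changes of variables is a diffeomorphism from the real domain $|I-\xi^{\bar k}|_\infty<r/2$ onto a neighborhood of $u^0$. By Lemma \ref{lem:loc} and (c), the final actions $\mathcal I$ have differential at most $r^{-C_1}$ there, with $C_1$ absolute. Choose $c_1$ so small that $r^{-C_1}w_M^{1/2}\le r^{100}$. Then $v(0)$ lies in this neighborhood, and as long as $v$ stays there,
\[
\Big|\frac d{d\tau}\mathcal I_a(v)\Big|\le|\{\mathcal I_a,f_{\bar k}\}|+r^{100}\le2r^{99}.
\]
As $T\le r^{-1}$, we get $|\mathcal I(v(\tau))-\xi^{\bar k}|_\infty\le r^{90}$ on $[0,T]$, so $v$ does not leave. For $|a|\le B$ we have $w_a\ge r$. We return to the original actions with \eqref{rel} and (c).
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $\Psi(z)=\eps^{-1}\Pi_M\Phi_0^{-1}(z)$ for $z\in\cG_M$. By Proposition \ref{prop:res}, $\zeta\mapsto\Psi(\eps\zeta)$ is $M^C\mu$-close to the identity in $C^1$ on $\BB_M(2)$. Hence it is injective, its Jacobian lies in $[1/2,2]$, and
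\begin{equation}\label{Psi}
\BB_M(1-1/n)\subset\Psi(\BB_M(\eps))\subset\BB_M(1+1/n).
\end{equation}
We will use the inequalities
\[
\big|\|z\|-\|z'\|\big|\le2D(z,z'),\qquad D(z,z')^2\le\|z-z'\|\,(\|z\|+\|z'\|).
\]

\subsection{Stability: proof of Theorem \ref{thm:stab}}
Define the open set
\[
\Theta=\Big\{z\in\cG_M:\ \eps/2<\|z\|<2\eps,\ \ \inf_{u^0\in\mathcal O}\|\Psi(z)-u^0\|_0<\tfrac12w_M^{1/2}\Big\}.
\]
By \eqref{Psi} and Proposition \ref{prop:kam},
\[
\PP_\eps(\BB_M(\eps)\setminus\Theta)\le2^{-2n}+M^C\mu\nu^{-100}/\rho\le\eps^{2-2\kappa-\eta}.
\]

Let $\|z(0)\|\le\eps$ and $\Pi_Mz(0)\in\Theta$. Since $\Phi_0^{-1}$ is Lipschitz for $\|\cdot\|_0$, the point $v(0)=\Pi_Mu(0)$ is within $2w_M$ of $\Psi(\Pi_Mz(0))$, hence within $w_M^{1/2}$ of $\mathcal O$. We consider positive times, the other case being identical.

Take $c_*=\frac\sigma4c_0^{\theta/2}$. Let $T\le\exp(c_*M^{\theta/2})$ be such that $\|u\|\le3/2$ on $[0,T]$. In Lemma \ref{lem:high} we have $\delta\le2e^{-c_*M^{\theta/2}}\le\mu^2$, because $M^{\theta/2}\ge\sL^2$. Together with Proposition \ref{prop:kam}, this gives
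\[
D(u(\tau),u(0))\le n\,\nu^{25}\sqrt\rho+3\mu\le\nu\,\eps^\kappa\qquad\text{on }[0,T].
\]
Thus $\|u\|\le5/4$ on $[0,T]$. By continuity, the solution exists and these bounds hold up to $\tau=\exp(c_*M^{\theta/2})$. Finally $D(z(t),\eps u(\tau))\lesssim\eps^2$, so $D(z(t),z(0))\le2\nu\eps^{1+\kappa}$. Since $\|z(0)\|>\eps/2$, \eqref{concl} follows. \qed

\subsection{Instability: proof of Theorem \ref{thm:inst}}
Four factors of moderate size will transfer mass from a very small mode $a$ to a higher mode $b$, whose weight is much smaller.

\smallskip\noindent$\bullet$ \textbf{Step 1: The resonance.}
For a large integer $\st$, the triples
\begin{equation}\label{triples}
(a_i)=(\st+1,\,-\st,\,\st^2+\st),\qquad(b_i)=(0,\,0,\,\st^2+\st+1)
\end{equation}
have the same sum and the same sum of squares. Let $G(y)=\sum_i(y-a_i)^{-2}-\sum_i(y-b_i)^{-2}$. As $\st\to\infty$,
\[
\st^2G(\st y)\longrightarrow\frac{2(3y^2-1)}{y^2(y^2-1)^2}
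\]
locally uniformly away from the poles. So $G$ has a simple zero $y_0\sim\st/\sqrt3$.

Let $\mathsf s$ be the largest integer with $\sigma(\mathsf s\st^2)^\theta\le5\sL$, and put
\[
\ell_*=\sum_i\big(e_{\mathsf sa_i-\lfloor\mathsf sy_0\rfloor}-e_{\mathsf sb_i-\lfloor\mathsf sy_0\rfloor}\big)\in\cZ .
\]
By Appendix \ref{app:coef}, $c_{\ell_*}\ne0$ for $\st$ large, so $c_{\ell_*}\gtrsim1$. Let $S$ be the support of $\ell_*$, and let $a<b=a+\mathsf s$ be its two largest elements. Then $x_a,x_b\in[4\sL,6\sL]$, and $x_b-x_a$ is of order $\sL/\st^2$. The other elements have $x_j\le C\sL\st^{-\theta}$, with $C$ independent of $\st$. We fix $\st$ so large that the product of the weights of the four other factors of $z^{\ell_*}$ is at least $\nu$. Then $w_b/w_a\le\mu^c$ for some $c>0$.

For $j\notin S$ we have $(A\ell_*)_j=\mathsf s^{-2}G\big((j+\lfloor\mathsf sy_0\rfloor)/\mathsf s\big)$, and all the elements of $S$ have modulus at least $c\,\mathsf s$. Hence $|(A\ell_*)_j|\le C\mathsf s^{-3}(1+|j|)^3$ for all $j$. Moreover $(A\ell_*)_2$ and $(A\ell_*)_{-2}$ have opposite signs, and modulus at least $c\,\mathsf s^{-3}$.

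\smallskip\noindent$\bullet$ \textbf{Step 2: The initial data.}
Under the uniform measure on $\BB_M(1)$, each $2\sqrt{I_j}/w_j$ has the law $\mathrm{Beta}(2,2n-1)$. In particular $\mathbb EI_j\le Cw_j^2n^{-2}$. So, for any fixed $C_2$, at least half of $\BB_M(1-C_2/n)$ satisfies
\begin{equation}\label{typ}
|\omega_{\ell_*}|\le C\mathsf s^{-3}n^{-2},\qquad I_j\ge w_j^2n^{-3}\quad(j\in S\cup\{\pm2\}),
\end{equation}
with $C$ independent of $C_2$. From such a point we reach $\omega_{\ell_*}=0$ by adding at most $Cn^{-2}$ to $I_2$ or to $I_{-2}$. If $C_2$ is large, we remain in $\BB_M(1-3/n)$. One of the two indices, say $2$, works on a set of measure at least $c$.

Consider the segments parallel to $e_2$, of length $2\nu^2$, centered at the zeros so obtained. Their union has measure at least $c\nu^2$, and $|\omega_{\ell_*}|\le C\nu^2$ on it. By Lemmas \ref{lem:short} and \ref{lem:vol}, its part where $|\omega_\ell|\le2\nu$ for some $\ell\in\cZ\setminus\Z\ell_*$, $|\ell|\le N_1$, has measure $\lesssim\nu^3$. So on at least half of the segments all these divisors are at least $\nu$, and Proposition \ref{prop:one} applies with $d_2=\nu$.

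Let $\tilde\omega=\ell_*\cdot\nabla(L_4+F_0)$. Then $\tilde\omega-\omega_{\ell_*}\lesssim\mu\nu^{-14}$ and $|\nabla\tilde\omega|_\infty\le C$, while $\omega_{\ell_*}$ has slope $\gtrsim1$ along the segments. So each remaining segment contains a zero of $\tilde\omega$ in its middle half, and an interval of length $c\mu\nu^2/\rho$ on which
\begin{equation}\label{window}
|\tilde\omega|\le\mu\nu^2/\rho .
\end{equation}

Let $\mathcal A$ be the set of points whose actions lie in these intervals, and for which the argument of $z^{\ell_*}$ is within $\pi/4$ of that of $-\mi c_{\ell_*}$. Then $\PP(\mathcal A)\ge c\mu\nu^2/\rho$. By Remark \ref{rem:glue} and \eqref{Psi}, the set $\Psi^{-1}(\Phi_1(\mathcal A))$ lies in $\BB_M(\eps)$ and has measure at least $\eps^{2-2\kappa+\eta}$. We take $z(0)$ in this set.

\smallskip\noindent$\bullet$ \textbf{Step 3: The transfer.}
Let $\zeta(\tau)=\Phi_1^{-1}(v(\tau))$, $\xi=I(\zeta(0))$ and $Z=\zeta^{\ell_*}$. Let $\mathsf P$ be the initial value of $|Z|/|\zeta_b|$, and define $\tau_*$ by
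\[
\mu|c_{\ell_*}|\,\mathsf P\,\tau_*=n^2\rho\,w_b .
\]
By \eqref{typ}, $\mathsf P\gtrsim\nu w_a$. So $\tau_*\lesssim\rho/(\mu\nu)$ and $t_*:=\tau_*/\mu\le\eps^{-4-\eta}$. If $\|z(t)\|>3\eps$ at some time $t\le t_*$, then $D(z(t),z(0))>\eps$ and we are done. So assume $\|z\|\le3\eps$ on $[0,t_*]$.

By \eqref{eqv} and \eqref{F}, $\dot\zeta=X_{L_4+F}(\zeta)+O(\mu^{100})$. Hence $I(\zeta)=\xi+y\ell_*+O(\mu^{90})$ for some scalar $y(\tau)$. Since $|\zeta_b|\le2w_b$, we have $|y|\le5w_b^2\le5\mu^4$. In particular $\zeta$ stays in the domain of Proposition \ref{prop:one}, and \eqref{window} persists up to a factor $2$.

For $j\in S\setminus\{b\}$, \eqref{typ} gives $w_b^2=o(\xi_j)$. Therefore $|Z|/|\zeta_b|=\mathsf P(1+o(1))$, and
\[
\{Z,\bar Z\}=\mi|Z|^2\sum_{j\in S}\frac{\ell_{*,j}|\ell_{*,j}|}{I_j}=-\mi\,\mathsf P^2(1+o(1)).
\]
By \eqref{F} and Cauchy's estimate, $F-F_0-\mu c_{\ell_*}(Z+\bar Z)$ contributes $\lesssim\mu^2\nu^{-29}\mathsf P^2$ to $\dot Z$. Thus
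\[
\dot Z=\mi\tilde\omega Z-\mi\mu c_{\ell_*}\mathsf P^2(1+o(1)),\qquad\tilde\omega\,\tau_*\lesssim\nu .
\]
By the choice of the initial phase, $|Z(\tau_*)|\ge|Z(0)|+\frac12n^2\rho w_b\mathsf P$.

Along $\xi+y\ell_*$, the derivative of $|Z|^2$ with respect to $I_b$ is $\mathsf P^2(1+o(1))$. Since $|\zeta_b(0)|\ge w_bn^{-3/2}$, we obtain
\[
I_b(\zeta(\tau_*))-\xi_b\ge\tfrac12n^{1/2}\rho\,w_b^2 .
\]
The maps $\Phi_0$ and $\Phi_1$ change the rescaled action $I_b$ by $\lesssim\mu\nu^{-13}w_b^2$, which is $o(\rho w_b^2)$. Hence
\[
I_b(z(t_*))-I_b(z(0))\ge100\,\eps^2\rho\,w_b^2,\qquad\text{so}\quad D(z(t_*),z(0))\ge10\,\eps^{1+\kappa}.
\]
If $\kappa=0$, the first inequality contradicts $\|z(t_*)\|\le3\eps$, so the norm exceeds $3\eps$ by the time $t_*$. \qed

\appendix

\section{Proof of Lemma \ref{lem:long}}\label{app:long}

If $|\ell|\le Q$, the result follows from Lemma \ref{lem:short}. Otherwise $\ell$ has a non-zero entry in $[-B,B]$. It is enough to prove that
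\begin{equation}\label{dist}
|\Pi_{4B}A(\ell-t\ell_*)|_2\ge cB^{-12}\qquad\text{for all }t\in\R .
\end{equation}
Indeed, one then takes for $v$ the normalized component of $\Pi_{4B}A\ell$ orthogonal to $\Pi_{4B}A\ell_*$.

By \eqref{sparse}, the support of $\ell$ avoids some shell of width $B/(Q+1)$ contained in $B<|a|\le2B$. Split $\ell-t\ell_*=y+y'$ at this shell, with $y$ the inner part. Then $|y'|_1\le Q$, and $y$ has $n_0\le2B^{3/5}$ non-zero entries, so $|y|_1\le B|y|_2$. Moreover $|y|_2\ge1/3$. This is seen on the entry $a_*$ if $\ell_*\neq0$ and $|t|\ge1/3$, and on a non-zero entry of $\ell$ otherwise.

On $\ell^2(\Z)$, $A$ is the Fourier multiplier $g(x)=\frac{\pi^2}3-\pi x+\frac{x^2}2$, $0\le x\le2\pi$. This function has two simple zeros and is smooth except at $x=0$. Let $\phi=(2-2\cos x)^{10}$, and define $\tilde v$ by its Fourier series $g\phi\,\hat y$. The functions $g\phi$ and $g^2\phi$ are $C^{20}$ on the circle, so their Fourier coefficients are $O(|k|^{-20})$. Hence
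\[
\tilde v\cdot A(y+y')=\frac1{2\pi}\int g^2\phi\,|\hat y|^2+O(B^{-19}|y|_2),\qquad\sum_{|b|>4B}|\tilde v_b|\le CB^{-18}|y|_2 .
\]

We have $|\hat y|^2\le n_0|y|_2^2$. So three intervals of total length $1/n_0$, centered at the zeros of $g^2\phi$, carry less than half of $\int|\hat y|^2$. Outside them, $g^2\phi\ge cn_0^{-20}\ge cB^{-12}$. As $|A(y+y')|_\infty\le C|y|_2$, we get for $B$ large
\[
\Pi_{4B}\tilde v\cdot A(\ell-t\ell_*)\ge cB^{-12}|y|_2^2 .
\]
Since $|\tilde v|_2\le C|y|_2$, this proves \eqref{dist}. \qed

\section{The six-wave coefficient}\label{app:coef}

Let $\ell=\sum_{i=1}^3(e_{a_i}-e_{b_i})\in\cZ$ be non-zero, and put $\delta_{ij}=a_i-b_j$. The polynomials $\prod_i(x-a_i)$ and $\prod_j(x-b_j)$ differ by a non-zero constant. So $\delta_{1j}\delta_{2j}\delta_{3j}$ is a non-zero number $\mathsf d$ independent of $j$.

Up to permutations, a contribution to $z^\ell$ in $\{P_4-L_4,\chi_0\}$ joins a vertex $(a_1,a_2)\to(k,b_2)$ to a vertex $(k,a_3)\to(b_1,b_3)$, where $k=a_1+a_2-b_2$. The vertices carry the factors $\delta_{22}^{-2}$ and $\delta_{33}^{-2}$. The divisor is
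\[
a_1^2+a_2^2-k^2-b_2^2=-2\delta_{12}\delta_{22}=-2\mathsf d/\delta_{32}.
\]
The two vertices have opposite divisors, so the contribution is the same whichever of them comes from $\chi_0$. Hence $c_\ell$ is a non-zero multiple of the sum of $\delta_{32}\delta_{22}^{-2}\delta_{33}^{-2}$ over the permutations of the two triples. Exchanging the indices $2$ and $3$, and using $\delta_{32}+\delta_{23}=\delta_{22}+\delta_{33}$, this sum equals
\[
\Sigma=\sum_{i\ne i',\ j\ne j'}\frac1{\delta_{ij}\,\delta_{i'j'}^2}.
\]

The non-vanishing of $\Sigma$ is invariant under translations and dilations of the modes. For the triples \eqref{triples} we have $\delta_{33}=-1$, and all the other $|\delta_{ij}|$ are at least $\st$. Separating the terms that contain $\delta_{33}$,
\[
\Sigma=2\Big(\frac1{\st+1}-\frac1\st\Big)-2\Big(\frac1{(\st+1)^2}+\frac1{\st^2}\Big)+O(\st^{-3})=-\frac6{\st^2}+O(\st^{-3}).
\]
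This is non-zero for $\st$ large. \qed

\begin{thebibliography}{BCGW24}

\bibitem[Arn63]{Arn63} V.~I. Arnold, \emph{Proof of a theorem of A.~N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian}, Russian Math. Surveys 18 (1963).

\bibitem[BG06]{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006).

\bibitem[BC24]{BC24} J. Bernier, N. Camps, \emph{Long time stability for cubic nonlinear Schr\"odinger equations on non-rectangular flat tori}, preprint (2024).

\bibitem[BCGW24]{BCGW} J. Bernier, N. Camps, B. Gr\'ebert, Z. Wang, \emph{Exponential stability of solutions to the Schr\"odinger--Poisson equation}, Discrete Contin. Dyn. Syst. 44 (2024); arXiv:2310.16476.

\bibitem[BFG20]{BFG20} J. Bernier, E. Faou, B. Gr\'ebert, \emph{Rational normal forms and stability of small solutions to nonlinear Schr\"odinger equations}, Ann. PDE 6 (2020).

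\bibitem[BGR24]{BGR24} J. Bernier, B. Gr\'ebert, T. Robert, \emph{Infinite dimensional invariant tori for nonlinear Schr\"odinger equations}, preprint (2024).

\bibitem[BP26]{BP26} J. Bernier, M. Procesi, \emph{Lagrangian invariant tori for completely resonant nonlinear Schr\"odinger equations}, arXiv:2610.26044.

\bibitem[BiC23]{BC23} L. Biasco, L. Chierchia, \emph{Singular KAM theory}, arXiv:2309.17041.

\bibitem[BMP20]{BMP20} L. Biasco, J.~E. Massetti, M. Procesi, \emph{An abstract Birkhoff normal form theorem and exponential type stability of the 1d NLS}, Comm. Math. Phys. 375 (2020).

\bibitem[Bou00]{Bou00} J. Bourgain, \emph{On diffusion in high-dimensional Hamiltonian systems and PDE}, J. Anal. Math. 80 (2000).

\bibitem[Bou04]{Bou04} J. Bourgain, \emph{Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations}, Ergodic Theory Dynam. Systems 24 (2004).

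\bibitem[Bou05]{Bou05} J. Bourgain, \emph{On invariant tori of full dimension for 1D periodic NLS}, J. Funct. Anal. 229 (2005).

\bibitem[FG13]{FG13} E. Faou, B. Gr\'ebert, \emph{A Nekhoroshev-type theorem for the nonlinear Schr\"odinger equation on the torus}, Anal. PDE 6 (2013).

\bibitem[GT12]{GT12} B. Gr\'ebert, L. Thomann, \emph{Resonant dynamics for the quintic nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 455--477.

\bibitem[KP96]{KP96} S. Kuksin, J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143 (1996).

\bibitem[LX24]{LX24} J. Liu, D. Xiang, \emph{Exact global control of small divisors in rational normal form}, Nonlinearity 37 (2024).

\bibitem[P\"os93]{Pos93} J. P\"oschel, \emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. 213 (1993).

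\bibitem[YL25]{YL25} B. Yu, Y. Li, \emph{Nekhoroshev type stability for non-local semilinear Schr\"odinger equations}, arXiv:2512.16299.

\bibitem[YL26]{YL26} B. Yu, Y. Li, \emph{Effective stability and sharp logarithmic time scales for Hamiltonian PDEs on the circle}, arXiv:2610.29307.

\end{thebibliography}

\end{document}
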